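# Strong relative pseudocoefficients for semisimple symmetric spaces and periods on compact quotients.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=G/H$ be a semisimple symmetric space, where $G$ has a simply connected complexification and $H$ is the full fixed point group. We determine all relative discrete series of $X$ which have a strong relative pseudocoefficient in the sense of Delorme and Harinck. The criterion consists of a parity condition on root multiplicities and a dominance condition on the parameter. When it holds, the relative trace formula gives the exact value of the sum of the squared periods on compact quotients $\Gamma\backslash G$.

## 1 Introduction

Every discrete series of a real reductive group has a pseudocoefficient, by a theorem of Clozel and Delorme [CD]. Delorme and Harinck [DH] introduced the relative analogue, and called a relative pseudocoefficient *strong* when it separates a relative discrete series from all other unitary representations. Using Faraut's formulas and [DFJ], they constructed strong ones on the complex and quaternionic hyperbolic spaces, and deduced the non-vanishing of periods. They also proved that the spaces $G_{\mathbb C}/G_{\mathbb R}$ carry no relative pseudocoefficient. We know of no other spaces for which the question has been settled.

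Here we treat all types and all ranks. Suppose that $X$ has relative discrete series. These are labelled $\pi_\lambda$, where $\lambda$ is a regular linear form on a compact Cartan subspace. Let $\rho$ be the half sum, with multiplicities, of the roots positive on $\lambda$. Let $m_\alpha^-$ be the dimension of the noncompact part of the root space of $\alpha$. We call $X$ *even* if all the $m_\alpha^-$ are even. Our main result (Theorem 5.4) is the following.

> *The representation $\pi_\lambda$ has a strong relative pseudocoefficient if and only if $X$ is even, $\lambda-\rho$ is dominant, and $\langle\lambda-\rho,\alpha\rangle\ne0$ whenever $m_\alpha^->0$.*

The first two conditions alone are necessary and sufficient if finitely many exceptional unitary representations are allowed.

Even spaces include the group case and the hyperbolic spaces of [DH]. They also include $SU(2p,2q)/Sp(p,q)$, $E_{6(-14)}/F_{4(-20)}$, $Sp(n,\mathbb R)/Sp(1,\mathbb R)\times Sp(n-1,\mathbb R)$, and the Grassmannians $SU(p,q)/S(U(r,s)\times U(p-r,q-s))$ for $2r\le p$, $2s\le q$, with their quaternionic analogues.

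The last condition corrects one case of ([DH], Theorem 4.6), where $\lambda-\rho=2r\alpha$ with $r\in\mathbb N$. The vanishing conditions listed there omit the trivial representation. For $r=0$ it cannot be removed (Proposition 5.1), so that the functions of that theorem are strong only for $r\geq1$.

As an application, we compute the sum of the squared periods of $\pi_\lambda$ for every torsion free cocompact lattice stable under the involution (Theorem 4.2). It is a positive multiple of $\mathrm{vol}(\Gamma\cap H\backslash H)$, with a factor independent of $\Gamma$. Non-vanishing results of this kind for sufficiently small lattices go back to Tong and Wang [TW].

Our functions are relative analogues of Euler–Poincaré functions. The idea of matching test functions with the compact form also underlies the Gaussian test functions studied in [MSY]. The converse uses a global density argument in the spirit of Kazhdan [Ka], and relative versions of the Hecht–Schmid character identities. We do not decide in general when relative pseudocoefficients with no condition on non-tempered representations fail to exist. In particular, the theorem of [DH] on $G_{\mathbb C}/G_{\mathbb R}$ is not contained in ours.

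Section 2 contains the definitions and a multiplicity one lemma. The construction is in section 3, the periods are in section 4, and the converse is in section 5.

## 2 Relative discrete series and relative pseudocoefficients.

Let $G$ be a real form of a simply connected complex semisimple group $G_{\mathbb C}$, let $\sigma$ be an involution of $G$, and put $H=G^\sigma$, $X=G/H$, $o=eH$. Let $\theta$ be a Cartan involution commuting with $\sigma$, with $K=G^\theta$ and $\mathfrak g=\mathfrak k\oplus\mathfrak p=\mathfrak h\oplus\mathfrak q$. Scalar products come from the Killing form $B$, and we often omit the sign of complexification. Let $U$ be the compact form with Lie algebra $\mathfrak k+i\mathfrak p$. Put $X_c=U/U^\sigma$ and $Y=K/K\cap H$.

We assume that $X$ has relative discrete series. By [FJ] and [OM], there is then a subspace $\mathfrak t\subset\mathfrak k\cap\mathfrak q$ which is maximal abelian in $\mathfrak q$. Its centralizer is $\mathfrak t+\mathfrak m$, with $\mathfrak m\subset\mathfrak h$. Let $\Sigma$ be its root system and $W$ the Weyl group. Put
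$$m_\alpha^+=\dim \mathfrak g^\alpha\cap\mathfrak k,\qquad m_\alpha^-=\dim \mathfrak g^\alpha\cap\mathfrak p,\qquad m_\alpha=m_\alpha^++m_\alpha^-.$$
The Weyl group $W_K$ of $Y$ is generated by the $s_\alpha$ with $m^+_\alpha>0$. Let $\Sigma_0=\{\alpha;\ s_\alpha\notin W_K\}$. If $\alpha\in\Sigma_0$, then $\mathfrak g^\alpha\subset\mathfrak p$, and neither $2\alpha$ nor $\alpha/2$ is a root, because $\mathfrak g^{2\beta}=[\mathfrak g^\beta,\mathfrak g^\beta]$.

The torus $T=\exp\mathfrak t/(\exp\mathfrak t\cap H)$ is a maximal flat of both $Y$ and $X_c$. Its character group is
$$\Lambda=\{\nu\in i\mathfrak t^*;\ \langle\nu,\alpha\rangle/\langle\alpha,\alpha\rangle\in\mathbb Z\text{ for all }\alpha\in\Sigma\}.$$
The *wall* of $\alpha$ is the set $\{e^{2\alpha}=1\}$. The $K$-types of $Y$ are indexed by the $W_K$-orbits in $\Lambda$.

For regular $\lambda\in i\mathfrak t^*$, let $\Sigma^+$ be the set of roots positive on $\lambda$, and put
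$$\mathfrak b=\mathfrak t+\mathfrak m+\sum_{\alpha>0}\mathfrak g^\alpha,\qquad \rho=\tfrac12\sum_{\alpha>0}m_\alpha\alpha,\qquad \mu=\lambda-\rho,\qquad \delta=\mu+\sum_{\alpha>0}m_\alpha^-\alpha .$$
We use the following facts ([FJ], [OM], [V], [KV]).

- Every relative discrete series is a derived functor module $\pi_\lambda=A_{\mathfrak b}(\mu)$ with $\delta\in\Lambda$. It depends only on $W_K\lambda$.
- Its infinitesimal character is $\lambda+\rho_{\mathfrak m}$, and the Casimir element acts by $|\lambda|^2-|\rho|^2$.
- The highest weights of its $K$-types are sums of $\delta$ and of weights of $\mathfrak p$ in the nilradical of $\mathfrak b$.
- If $\mu$ is dominant and $\delta\in\Lambda$, then $\pi_\lambda$ is a relative discrete series, and contains the $K$-type $\delta$ once.

For $H$-fixed distribution vectors $\xi,\xi'$ of a unitary representation $\pi$ and $f\in C_c^\infty(X)$, put $c_{\xi,\xi'}(f)=(\pi(f)\xi,\xi')$. We say that $f$ *kills* $\pi$ if all the $c_{\xi,\xi}(f)$ vanish. By polarization, all the $c_{\xi,\xi'}(f)$ then vanish. For representations of finite length, $H$-fixed distribution vectors are the same as $(\mathfrak h,K\cap H)$-invariant forms on the Harish-Chandra module [BD].

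**2.1 Definition.** Let $\pi_0$ be a relative discrete series and $f\in C_c^\infty(X)$.

1. $f$ is a *relative pseudocoefficient* for $\pi_0$ if it kills Plancherel-almost every $\pi\ne\pi_0$, and $c_{\xi_0,\xi_0}(f)\neq0$, where $\xi_0$ is evaluation at $o$ for some embedding $\pi_0\subset L^2(X)$.
2. It is *strong* if moreover it kills every $\pi\in\hat G$ other than $\pi_0$, and the $H$-fixed distribution vectors of $\pi_0$ form a line.
3. A relative pseudocoefficient is *almost strong* if $f(o)\neq0$ and it kills all but finitely many $\pi\in\hat G$.

The first two notions are those of ([DH], Definition 3.1). For a relative pseudocoefficient, the Plancherel formula gives
$$f(o)=\sum_i c_{\xi_i,\xi_i}(f),\tag{2.1}$$
the sum being over an orthonormal basis of embeddings of $\pi_0$ in $L^2(X)$. So $f(o)\ne0$ is automatic in multiplicity one, and strong implies almost strong.

The next lemma is close to results of Bien [Bi]. We prove it by the local cohomology method of Teleman [T].

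**2.2 Lemma.** *If $\mu$ is dominant, a nonzero $H$-fixed distribution vector of $\pi_\lambda$ is nonzero on the $K$-type $\delta$. Hence these vectors form a line.*

*Proof:* It suffices to treat the contragredient, which is the complex conjugate. Let $Z$ be the closed $K_{\mathbb C}$-orbit of $\mathfrak b$ among its conjugates $\mathfrak b_z$. Let $N$ be the normal bundle, with $N_z=\mathfrak p/\mathfrak p\cap\mathfrak b_z$. Let $\mathcal E$ be the line bundle with fibres $\mathbb C_{-\mu_z}\otimes\det N_z$.

The bundles $\mathcal E\otimes S^nN$ have no higher cohomology. This is relative Kodaira vanishing on the total space of $N^*$, where $\mathcal E$ is the canonical bundle times an ample bundle. The $\mathcal D$-module realization of the contragredient ([HMSW], [Bi]) therefore has a filtration with quotients $A_n=H^0(Z,\mathcal E\otimes S^nN)$. Here $\mathfrak p$ acts through $\mathfrak p\to N$, and $A_0$ is the lowest $K$-type.

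Put $K'=(K\cap H)_{\mathbb C}$. It is enough to show that $A_n/(\mathfrak p\cap\mathfrak h)A_{n-1}$ has no $K'$-invariants for $n>0$. This space is the hypercohomology in degree $0$ of the Koszul complex $\Lambda^\bullet(\mathfrak p\cap\mathfrak h)\otimes S^{n-\bullet}N\otimes\mathcal E$ of $\phi:\mathfrak p\cap\mathfrak h\to N$.

Filter by the finitely many $K'$-orbits of $Z$. Let $\nu_z$ be the normal space to the orbit of $z$. The contribution of this orbit to the invariants is built from the cohomology of the stabilizer $K'_z$ with coefficients in
$$\mathcal E_z\otimes\Lambda^i\ker\phi_z\otimes S^{n-i}\operatorname{coker}\phi_z\otimes\det\nu_z\otimes S^j\nu_z .\tag{2.2}$$
On the open orbit, $K'_z$ is reductive and $\phi_z$ is onto. So this orbit contributes only in degree $-n$.

For another orbit, choose a $\sigma$-stable maximal torus of $K_{\mathbb C}$ fixing $z$. Let $\lambda_z$ be the conjugate of $\lambda$ in its Lie algebra which defines $\mathfrak b_z$, and put $\zeta=\lambda_z+\sigma\lambda_z$. The weights of $\zeta$ are nonnegative on $\mathrm{Lie}\,K'_z$ and on $\ker\phi_z$. They are negative on $\operatorname{coker}\phi_z$ and on $\nu_z\neq0$, since these embed in $\mathfrak g/(\mathfrak b_z+\sigma\mathfrak b_z)$. Also $\mu_z(\zeta)\ge0$, since $-\sigma\lambda_z$ is conjugate to $\lambda$ and $\mu$ is dominant.

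Split $\mathfrak p$ according to the signs of the eigenvalues $(x,y)$ of $(\lambda_z,\sigma\lambda_z)$. The symmetry $(x,y)\mapsto(-y,-x)$ shows that $\zeta$ has trace zero on $\mathfrak p_{+-}$. So its weight on $\det N_z$ is $-\mathrm{tr}(\zeta|\mathfrak p_{++}+\mathfrak p_{+0})$. Since $\ker\phi_z$ consists of the $\sigma$-fixed vectors of $\mathfrak p_{++}+\mathfrak p_{+0}+\mathfrak p_{0+}+\mathfrak p_{00}$, we have $\mathrm{tr}(\zeta|\ker\phi_z)\le\mathrm{tr}(\zeta|\mathfrak p_{++}+\mathfrak p_{+0})$.

Thus all weights of $\zeta$ on (2.2) are negative. The same holds on the cochains of the unipotent radical of $K'_z$, so the cohomology of $K'_z$ vanishes. $\square$

## 3 Strong relative pseudocoefficients for even symmetric spaces.

In this section $X$ is even and $\mu$ is dominant. Then $\mu\in\Lambda$, since $2\Sigma\subset\Lambda$. We put $c=|\lambda|^2-|\rho|^2$ and consider the condition
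$$\langle\mu,\alpha\rangle\neq0\quad\text{whenever } m_\alpha^->0.\tag{S}$$

### 3.1 An eigenfunction on the compact torus.

Write $\alpha=ia$. The radial part of the Casimir operator of $X_c$ is
$$\Delta_m=-\Delta_{\mathfrak t}-\sum_{\alpha>0}m_\alpha\cot a\;\partial_a .$$
Consider a component of a wall, and let $n$ be the sum of the $m_\beta$ over the positive roots whose wall contains it. The indicial equation along this component is $j(j-1)+nj=0$. Hence
$$\text{a nonzero meromorphic eigenfunction of }\Delta_m\text{ has order }0\text{ or }1-n\text{ along it.}\tag{3.1}$$
We put
$$D=\prod_{\alpha>0}(\sin a)^{m_\alpha^-},\qquad \mathcal Z=\sum_{\alpha>0}m_\alpha^-[-\alpha,\alpha],\qquad \delta_w=w\mu+\sum_{\alpha\in w\Sigma^+}m_\alpha^-\alpha .$$
Then $D\in\mathbb C[\Lambda]^{W_K}$, and the $\delta_w$ are the vertices of the polytope $\mathrm{conv}(W\mu)+\mathcal Z$.

**3.1 Lemma.** *There is $u\in\mathbb C[\Lambda]^{W_K}$ with the following properties.*

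1. *The function $\varphi=u/D$ satisfies $\Delta_m\varphi=c\varphi$. Its poles lie on the walls of $\Sigma_0$, and $u$ vanishes on these walls.*
2. *The exponents of $u$ lie in $\mathrm{conv}(W_K\mu)+\mathcal Z$.*
3. *The exponent $\delta_w$ occurs in $u$ if and only if $w\in W_K$.*

*Proof:* We use Opdam's shift operators ([Op]; [HS], Part I, Chapter 3). Let $n$ be any $W$-invariant multiplicity function. Let $n'$ be obtained by adding $2$ on an orbit $O_1$ of roots whose doubles and halves are not roots. There is a $W$-invariant differential operator which preserves $\mathbb C[\Lambda]^W$ and intertwines $\Delta_n+|\rho(n)|^2$ with $\Delta_{n'}+|\rho(n')|^2$. Expanded in powers of the $e^{-2\alpha}$, $\alpha>0$, it sends $e^\nu$ to
$$\prod_{\alpha\in O_1^+}\Big(\frac{\langle\nu+\rho(n),\alpha\rangle}{\langle\alpha,\alpha\rangle}-\frac{n_\alpha}2\Big)\,e^{\nu+\rho(n)-\rho(n')}+\text{lower terms}.$$
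It is a regular differential operator on the smooth variety $T_{\mathbb C}/W$. So it preserves $s_\alpha$-invariant holomorphic germs at generic points of the wall of $\alpha$.

Let $O=W\Sigma_0$, on which $m$ is even. Let $m^0$ be equal to $0$ on $O$ and to $m$ elsewhere. Let $\mathcal G$ be the product of shift operators leading from $m^0$ to $m$. The Weyl group $W'$ of $\Sigma\setminus O$ is contained in $W_K$.

Put $\rho''=\rho-\rho(m^0)$ and $\nu=\mu+\rho''$. For a simple root $\alpha$, the ratio $\langle\rho'',\alpha\rangle/\langle\alpha,\alpha\rangle$ is $m_\alpha/2$ if $\alpha\in O$, and $0$ otherwise. So $\nu\in\Lambda$ is dominant, and its stabilizer lies in $W'$.

Let $P_\nu$ be the Jacobi polynomial of $(\Sigma\setminus O,m^0)$ with highest weight $\nu$. Put
$$\psi=\sum_{x\in W_K}xP_\nu,\qquad\varphi=\mathcal G\psi,\qquad u=D\varphi.$$
Then $\varphi$ is $W_K$-invariant and $\Delta_m\varphi=c\varphi$. It is regular along the walls of the roots outside $\Sigma_0$, since $\psi$ is invariant under their reflections. Along the wall of $\alpha\in\Sigma_0$, its pole has order at most $m_\alpha-1$ by (3.1), while $D$ vanishes to order $m_\alpha$. This proves 1.

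The exponents of $\psi$ lie in $\mathrm{conv}(W_K\nu)$, and $w\nu$ occurs exactly for $w\in W_K$. Expand $u$ in the chamber of $w\Sigma^+$. For $\eta$ in this chamber, every exponent $\tau$ of $u$ satisfies
$$\langle\tau,\eta\rangle\le\max_{x\in W_K}\langle x\nu,\eta\rangle-\langle w\rho'',\eta\rangle+\max_{\mathcal Z}\langle\cdot,\eta\rangle\le\max_{x\in W_K}\langle x\mu,\eta\rangle+\max_{\mathcal Z}\langle\cdot,\eta\rangle .$$
This gives 2.

Up to a nonzero constant, the coefficient of $e^{\delta_w}$ in $u$ is that of $e^{w\nu}$ in $\psi$, multiplied by
$$\prod_{\alpha\in O^+}\ \prod_{0\le j<m_\alpha/2}\big(\langle\lambda,\alpha\rangle/\langle\alpha,\alpha\rangle-j\big).$$
This product is positive, since $\langle\lambda,\alpha\rangle\ge\langle\rho'',\alpha\rangle\ge\frac12m_\alpha\langle\alpha,\alpha\rangle$ on $O^+$. This gives 3. $\square$

### 3.2 An identity for the Casimir operator.

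We extend $u$ and $D$ to $K\cap H$-biinvariant polynomial functions on $K$. For an $H$-fixed distribution vector $\xi$ of $\pi\in\hat G$, put
$$\Theta(k)=(\pi(k)\xi,\xi),\qquad J(\xi)=\int_K\overline{u(k)}\,\Theta(k)\,dk .$$
The distribution $\Theta$ will only be integrated against $K$-finite functions. Let $c_\pi$ be the Casimir eigenvalue of $\pi$.

**3.2 Lemma.** *If $c_\pi\ne c$, then $J(\xi)=0$.*

*Proof:* We only use property 1 of Lemma 3.1. It also holds for $\bar u$, so we write $u$ for $\bar u$.

For $k\in K$, let $A(k)$ and $A'(k)$ be the components of $\mathrm{Ad}(k^{-1})|_{\mathfrak p\cap\mathfrak h}$ in $\mathfrak p\cap\mathfrak q$ and $\mathfrak p\cap\mathfrak h$. Put $S=AA^t$. We first show that
$$E=u\,A^tS^{-1}\quad\text{is a polynomial function on }K.\tag{3.2}$$

On $\exp\mathfrak t$, the eigenvalues of $S$ are the $\sin^2a$, with multiplicities $m_\alpha^-$. These are even, and $K=(K\cap H)\exp\mathfrak t\,(K\cap H)$. So the characteristic polynomial of $S$ is the square of a monic polynomial, whose coefficients are polynomial on $K$. This square root annihilates the symmetric matrix $S$, and its constant term is $\pm D$. Hence $DS^{-1}$ is polynomial, and $E$ is regular on $K_{\mathbb C}$ wherever $\varphi$ is.

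The polar set of $E$ is a biinvariant divisor, and the quotient map $K_{\mathbb C}\to T_{\mathbb C}/W_K$ is equidimensional [R]. If the polar set is nonempty, it therefore contains a point $y\in\exp\mathfrak t$ which is generic on the wall of some $\alpha\in\Sigma_0$.

The stabilizer of $y$ in $W_K$ is trivial. So $s=\sin a$ extends to a biinvariant analytic function near $y$, with $ds\ne0$. On the analytic subbundle given by the small eigenvalues of $S$, we have $S=s^2$ and $|A^tv|=|s||v|$. On this subbundle $A^t$ is thus divisible by $s$, and so is $u$. Hence $E$ is analytic at $y$, which proves (3.2).

Let $(Z_j)$ be an orthonormal basis of $\mathfrak p\cap\mathfrak q$. Since $E(k)Z_j\in\mathfrak h$ and $\xi$ is $H$-fixed,
$$0=\sum_j\int_K\big(\pi(E(k)Z_j)\pi(k)\pi(Z_j)\xi,\xi\big)\,dk .$$
Move $\pi(k)$ to the left, and use $AE=u$ and $\pi(\mathfrak h)\xi=0$. We obtain
$$\int_K u(k)\Big(\pi(k)\sum_j\pi(Z_j)^2\xi,\xi\Big)dk=-\int_K V\Theta=\int_K\Theta\operatorname{div}V,$$
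where $V(k)=\sum_j[A'(k)E(k)Z_j,Z_j]\in\mathfrak k\cap\mathfrak q$ is a polynomial vector field on $Y$.

To compute $V$ on $T$, take orthonormal pairs $Y_j\in\mathfrak p\cap\mathfrak h$ and $Z_j\in\mathfrak p\cap\mathfrak q$ on which $x\in\mathfrak t$ acts by $Y_j\mapsto a(x)Z_j$ and $Z_j\mapsto-a(x)Y_j$. Then
$$AY_j=-\sin a\,Z_j,\qquad A'Y_j=\cos a\,Y_j,\qquad [Y_j,Z_j]=-\nabla a.$$
Therefore $V=u\sum_{\alpha>0} m_\alpha^-\cot a\,\nabla a=u\nabla\log D$.

The remaining part of the Casimir element acts on $\Theta$ by $-\Delta_Y$. The radial part of $\Delta_Y$ involves the multiplicities $m^+_\alpha$, so
$$-\Delta_Yu+\operatorname{div}V=-\operatorname{div}(D\nabla\varphi)=D\,\Delta_m\varphi=c\,u .$$
This holds on a dense set, hence everywhere. Thus $c_\pi\int u\Theta=c\int u\Theta$. $\square$

### 3.3 $K$-types.

Let $\omega_\tau$ be the zonal function of the $K$-type $\tau$ of $Y$. Its exponents lie in $\mathrm{conv}(W_K\tau)$, and the extreme ones occur. Write $u=\sum\bar a_\tau(\dim\tau)\,\omega_\tau$. If $\xi_\tau$ is the $\tau$-component of $\xi$, then
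$$J(\xi)=\sum_\tau a_\tau\|\xi_\tau\|^2 .\tag{3.3}$$
By Lemma 3.1, $a_\tau\ne0$ implies $\tau\in\mathrm{conv}(W_K\mu)+\mathcal Z$. Moreover $a_{\delta_w}\ne0$ if and only if $w\in W_K$.

**3.3 Lemma.** *Let $\pi\in\hat G$ satisfy $c_\pi=c$ and contain a $K$-type $\tau$ with $a_\tau\ne0$.*

1. *$\pi$ has the infinitesimal character of $\pi_\lambda$.*
2. *If (S) holds, or if $\pi$ is a relative discrete series, then $\pi\simeq\pi_\lambda$ and $\tau=\delta$.*

*Proof:* The gradient of the convex function
$$\eta\mapsto\log\sum_{w\in W}e^{\langle w\mu,\eta\rangle}+\sum_{\alpha>0}m^-_\alpha\log\cosh\langle\alpha,\eta\rangle$$
has dense image in $\mathrm{conv}(W\mu)+\mathcal Z$. The gradient of the first term lies in every closed chamber containing $\eta$, as one sees by pairing $w$ with $s_\alpha w$. Passing to the limit, we find a positive system $\Psi$ such that
$$\tau=x+\sum_{\alpha\in\Psi}t_\alpha m_\alpha^-\alpha,\qquad 0\le t_\alpha\le1,\qquad x\in\mathrm{conv}(W\mu)\text{ dominant for }\Psi.$$

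Extend $\Psi$ to a positive system for a Cartan subalgebra of $\mathfrak k$ containing $\mathfrak t$. Let $\rho_n$ be the half sum of the positive weights of $\mathfrak p$. Then $-\rho_n$ is an extremal weight of a constituent of the spin module. By the PRV theorem [Ku], the tensor product of $\tau$ with the spin module contains the $\mathfrak k$-type $\gamma$ with extremal weight $\tau-\rho_n$.

A Weyl conjugate of $\gamma+\rho_{\mathfrak k}$ has the form $\tau-\rho_n+\frac12\sum\pm\beta$, summed over the positive roots of $\mathfrak k$. It is therefore the restriction, from a fundamental Cartan subalgebra, of an element
$$y=x+\sum_{\beta>0}\varepsilon_\beta\beta,\qquad|\varepsilon_\beta|\le\tfrac12,$$
where $\beta$ now runs over the positive roots of $\mathfrak g$. The numbers $t_\alpha-\frac12$ with $m_\alpha^->0$ are among the $\varepsilon_\beta$.

The element $y$ lies in the convex hull of the Weyl orbit of $\mu+\rho_{\mathfrak g}$. Parthasarathy's Dirac inequality now gives
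$$|\mu+\rho_{\mathfrak g}|^2=c_\pi+|\rho_{\mathfrak g}|^2\le|\gamma+\rho_{\mathfrak k}|^2\le|y|^2\le|\mu+\rho_{\mathfrak g}|^2.$$
So equality holds throughout. Thus $y$ is a vertex of the convex hull, and $\gamma$ occurs in the Dirac cohomology of $\pi$. By [HP], the infinitesimal character of $\pi$ is $y$. This proves 1.

Since $y$ is a vertex, $x\in W\mu$, and $t_\alpha=1$ whenever $\langle x,\alpha\rangle>0$ and $m_\alpha^->0$. Hence $\langle\tau,x\rangle=|\mu|^2+\max_{\mathcal Z}\langle\cdot,x\rangle$. As $\tau\in\mathrm{conv}(W_K\mu)+\mathcal Z$, this forces $x\in W_K\mu$.

Under (S), it follows that $\tau=\delta$. An irreducible unitary representation with the infinitesimal character and the $K$-type $\delta$ of $A_{\mathfrak b}(\mu)$ is isomorphic to it ([VZ], Proposition 6.1).

Finally let $\pi=\pi_{\lambda'}$, with positive system $w\Sigma^+$. Take $\tau$ dominant for the compact roots of this system. The description of the $K$-types of $\pi_{\lambda'}$ gives
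$$\langle\delta_w+\lambda'-w\lambda,\lambda'\rangle\le\langle\tau,\lambda'\rangle\le\langle\delta_w,\lambda'\rangle .$$
Since $|\lambda'|=|\lambda|$, we get $\lambda'=w\lambda$ and $\tau=\delta_w$. Then $a_\tau\ne0$ gives $w\in W_K$. $\square$

### 3.4 Existence of strong relative pseudocoefficients.

Let $\mathcal D_H=H/K\cap H\subset G/K$. For $R>0$, let $X_R$ be the set of $gH$ such that $g\mathcal D_H$ is at distance less than $R$ from $eK$. This is the set $KA_RH$ of [DH]. Let $v_0$ be a unit $K\cap H$-fixed vector of type $\delta$ in $\pi_\lambda\subset L^2(X)$.

**3.4 Theorem.** *Let $X$ be even and $\lambda-\rho$ dominant. For every $R>0$, there is a $K$-finite $f\in C_c^\infty(X_R)$ with the following properties.*

1. *$c_{\xi,\xi}(f)=|(v_0,\xi)|^2$ for the $H$-fixed distribution vectors of $\pi_\lambda$, and $f(o)=|v_0(o)|^2>0$.*
2. *$f$ kills all other relative discrete series, and all $\pi\in\hat G$ with another infinitesimal character. In particular, $f$ is an almost strong relative pseudocoefficient.*
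3. *If (S) holds, $f$ is strong.*

*Proof:* We smooth $u$ by a multiplier, as in [DFJ]. Let $F$ be an even Paley–Wiener function of type less than $R$. Put $h(z)=F(\sqrt{-z})$, and choose $F$ so that $h(c)=1$.

On the bundle $G\times_K\tau$, the Casimir operator is $c_\tau-\nabla^*\nabla$ for a constant $c_\tau$. The function $z\mapsto h(c_\tau-z^2)$ is again an even Paley–Wiener function of the same type. By finite propagation speed, there is a $K$-finite $\phi_\tau\in C_c^\infty(G)$, supported over the ball of radius $R$ in $G/K$, such that $\pi(\phi_\tau)$ is $h(c_\pi)$ times the projection on the type $\tau$.

Let $f$ be the direct image on $X$ of $a_\delta^{-1}\sum_\tau a_\tau\phi_\tau$. By (3.3),
$$c_{\xi,\xi}(f)=a_\delta^{-1}h(c_\pi)J(\xi).$$
Only finitely many irreducible representations have a given infinitesimal character. So the assertions follow from Lemmas 3.2, 3.3 and 2.2, and from (2.1). $\square$

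## 4 Cocompact discrete subgroups and periods.

The following lemma is a form of Borel's construction [Bo]. In this section $X$ need not be even, except in Theorem 4.2.

**4.1 Lemma.** *There are a totally real field $\mathrm F\ne\mathbb Q$ and an $\mathrm F$-form $\mathbf G$ of $(G_{\mathbb C},\sigma)$ which gives $(G,\sigma)$ at one real place and is compact at the others.*

*Proof:* The involutions $\sigma$ and $\theta$ generate a finite group of automorphisms of $\mathrm{Lie}\,U$, which normalizes a maximal torus containing $\exp\mathfrak t$. The quotient of a torus by its torsion is uniquely divisible, so the first cohomology of a finite group with values in it vanishes.

Our finite group is therefore conjugate into the group generated by the torsion of the adjoint torus, Tits' representatives of the Weyl group, and the pinned automorphisms. So $\sigma$ and $\theta$ are defined over a real cyclotomic field $\mathrm F\neq\mathbb Q$, on the compact form attached to a Chevalley basis. Twist this form by $\theta$ along $\mathrm F(\sqrt d)/\mathrm F$, where $d$ is negative at the given real place and positive at the others. $\square$

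The group $\mathbf G$ is anisotropic, and $\mathbf G(\mathrm F)$ is dense in $G$. Its congruence subgroups are cocompact in $G$, and meet each $\gamma H\gamma^{-1}$, $\gamma\in\mathbf G(\mathrm F)$, in a cocompact subgroup. Among them are torsion free $\sigma$-stable ones.

We normalize measures so that $dg=dx\,dh$, and write $\Gamma_H=\Gamma\cap H$.

**4.2 Theorem.** *Let $X$ be even, and let $\mu$ be dominant and satisfy (S). Let $\Gamma$ be a cocompact lattice of $G$ such that $\Gamma_H\backslash H$ is compact and $\gamma\mathcal D_H\cap\mathcal D_H=\emptyset$ for $\gamma\in\Gamma\setminus H$. This holds if $\Gamma$ is torsion free and $\sigma$-stable. If $j$ runs over an orthonormal basis of $\mathrm{Hom}_G(\pi_\lambda,L^2(\Gamma\backslash G))$, then*
$$\sum_j\Big|\int_{\Gamma_H\backslash H}j(v_0)(h)\,dh\Big|^2=\mathrm{vol}(\Gamma_H\backslash H)\,|v_0(o)|^2 .$$
*In particular, $\pi_\lambda$ occurs in $L^2(\Gamma\backslash G)$ with a nonzero period.*

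*Proof:* Suppose $\Gamma$ is torsion free and $\sigma$-stable. Then $\Gamma_H\backslash H$ is compact ([DH], Lemma 3.4). If $z$ and $\gamma z$ lie in $\mathcal D_H$, then $\gamma^{-1}\sigma(\gamma)$ fixes $z$, so $\gamma\in H$.

In general, compactness shows that the $\gamma\mathcal D_H$ with $\gamma\notin H$ stay at distance at least some $R>0$ from $\mathcal D_H$. Take $f$ as in Theorem 3.4, and let $\xi_\Gamma$ be integration over $\Gamma_H\backslash H$. As in ([DH], Proposition 2.1),
$$c_{\xi_\Gamma,\xi_\Gamma}(f)=\int_{\Gamma_H\backslash H}\sum_{y\in\Gamma o}f(h^{-1}y)\,dh .$$
Only $y=o$ contributes, so the right side is $\mathrm{vol}(\Gamma_H\backslash H)f(o)$. By Theorem 3.4, the spectral expansion of the left side is the sum of the squared periods. $\square$

The lattices of Lemma 4.1 also give the density statement on which the converse rests.

**4.3 Proposition.** *If $g\in C_c^\infty(X)$ kills every $\pi\in\hat G$, then $\int_Xg\psi=0$ for every $H$-invariant polynomial $\psi$.*

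*Proof:* Let $E\subset\mathbf G(\mathrm F)o$ be a finite union of orbits of a congruence subgroup $\Gamma$. Let $T_E(g)$ be the mean of $\sum_{y\in E}g(h^{-1}y)$ over $\Gamma_H\backslash H$. It is a coefficient $c_{\xi,\xi'}(g)$ of $L^2(\Gamma\backslash G)$, where $\xi$ and $\xi'$ are measures on compact $H$-orbits. Hence $T_E(g)=0$.

We may assume that $\psi$ is defined over $\mathrm F$. Its values on $E$ lie in a fractional ideal, and are bounded at the compact places. So only finitely many of them lie in $\psi(\operatorname{supp}g)$. For a sufficiently deep congruence subgroup $\Gamma'$, congruences show that $\psi$ takes at most one of these values on each $\Gamma'$-orbit in $E$. Splitting $E$ into these orbits gives $T_E(\psi g)=0$.

Put $\Phi(s)=\sum_{y\in\Gamma o}(\psi g)(s^{-1}y)$, a continuous function on $\Gamma\backslash G$. Taking $E=\gamma^{-1}\Gamma o$, we see that each translate $\Phi(\gamma\,\cdot)$, $\gamma\in\mathbf G(\mathrm F)$, has mean zero along $H$.

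The $\Gamma$-invariant convex combinations of these translates form an equicontinuous convex set, stable under the normalized Hecke operators. Its uniform closure has a unique element $\Phi_0$ of least $L^2$ norm. By strict convexity, $\Phi_0$ is invariant under $\mathbf G(\mathrm F)$, hence constant.

The mean of $\Phi_0$ along $H$ is zero, so $\Phi_0=0$. Its integral over $\Gamma\backslash G$ equals that of $\Phi$, which is $\mathrm{vol}(\Gamma_H\backslash H)\int_Xg\psi$. $\square$

## 5 Non existence of strong relative pseudocoefficients.

Let $\pi_\lambda$ be any relative discrete series of $X$, and suppose that it has an almost strong relative pseudocoefficient $f$.

### 5.1 Comparison with the compact dual.

The invariant polynomials define a map $\kappa:G_{\mathbb C}/H_{\mathbb C}\to T_{\mathbb C}/W\simeq\mathbb C^r$. They have as a basis the zonal functions $\varphi_\nu$ of $X_c$, for dominant $\nu\in\Lambda$. The real structures of $X$ and $X_c$ induce the same conjugation on them, as one sees on $T$. So $\kappa$ maps both spaces into the same $\mathbb R^r$.

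For $y\in T$, let $\mathfrak q_y$ be the centralizer of $y^2$ in $\mathfrak q$. Put $d=\dim\mathfrak q_y$ and
$$n(y)=\dim\mathfrak q_y\cap\mathfrak p=\sum_{\beta>0,\ e^{2\beta}(y)=1}m_\beta^- .$$
The closed $H$-orbits of $X$ over $\kappa(y)$ are elliptic, so they are the orbits of the points $wy$, $w\in W$. By the slice theorem, a neighbourhood of the fibre is a disjoint union of tubes around these orbits, with slices $wy\exp Z$, $Z\in\mathfrak q_{wy}$.

There is a smooth function $S$ near $\kappa(y)$ such that $S\circ\kappa=-B(Z,Z)$ on each slice. The critical set of $S\circ\kappa$ near the fibre is the union of the closed orbits. For a cutoff function $\chi$ at $\kappa(y)$, stationary phase gives, as $t\to+\infty$,
$$\int_Xf\cdot(\chi e^{\pm itS})\circ\kappa=t^{-d/2}e^{\pm i\pi d/4}\Big(\sum(\mp i)^{n(wy)}I_{wy}(f)+o(1)\Big).\tag{5.1}$$
The sum is over the closed orbits. Each $I_{wy}$ is integration over the orbit against a positive measure, which does not depend on the sign. The same formula holds on $X_c$, with a single orbit and $n=0$.

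**5.1 Proposition.** *The weight $\mu$ is dominant and lies in $\Lambda$. After applying to $f$ a suitable element of $Z(\mathfrak g)$, there is $b\ne0$ such that, for all continuous $\psi$,*
$$\int_Xf\cdot\psi\circ\kappa=b\int_{X_c}\overline{\varphi_\mu}\cdot\psi\circ\kappa .\tag{5.2}$$
*If $\lambda=\rho$, then $\int_Xf\neq0$ for the original function $f$.*

*Proof:* Let $\chi_0$ be the infinitesimal character of $\pi_\lambda$. Apply to $f$ an element of $Z(\mathfrak g)$ equal to $1$ at $\chi_0$, and to $0$ at the other infinitesimal characters of the finitely many exceptions. By (2.1), this does not change $f(o)$.

Now $zf$ kills $\hat G$ whenever $\chi_0(z)=0$. By Proposition 4.3, $\int f\varphi_\nu=0$ unless $\nu+\rho+\rho_{\mathfrak m}$ is conjugate to $\lambda+\rho_{\mathfrak m}$. In that case $|\nu+\rho|=|\lambda|$, and $|\lambda|^2\le\langle\nu+\rho,\lambda\rangle$ by dominance. Hence $\nu=\mu$.

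By (5.1) at $y=o$, where the only closed orbit is $\{o\}$, the measure $\kappa_*(f\,dx)$ is nonzero. As it has compact support, it is nonzero on some $\varphi_\nu$. So $\mu$ is a dominant element of $\Lambda$. Both sides of (5.2) agree on all the $\varphi_\nu$ for a suitable $b\neq0$, and hence on all continuous functions.

If $\lambda=\rho$, take $\psi=1$. The modification of $f$ has not changed $\int f$ in this case. $\square$

**5.2 Proposition.** *If no simple root $\alpha\in\Sigma_0$ has $m_\alpha=1$, then $X$ is even.*

*Proof:* We first show that $(-1)^{m^-_\beta}=\det(\theta|\mathfrak g^\beta)$ is $W$-invariant. It is invariant under $W_K$.

Let $\alpha\in\Sigma_0$ be simple. Then $s_\alpha$ is represented by $n(Y)=\exp iY$, for any $Y$ in a certain sphere of $\mathfrak p\cap\mathfrak h\cap(\mathfrak g^\alpha+\mathfrak g^{-\alpha})$. Since $\theta n(Y)=n(-Y)$,
$$\det(\theta|\mathfrak g^{s_\alpha\beta})=\det(\theta|\mathfrak g^\beta)\,\det\big(n(Y)^{-1}n(-Y)\,|\,\mathfrak g^\beta\big).$$
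The sphere is connected, as $m_\alpha\ge2$. So $n(Y)^{-1}n(-Y)$ lies in the identity component of the centralizer of $\mathfrak t$ in $U^\sigma$. This group preserves the nondegenerate form $B(v,\sigma v')$ on $\mathfrak g^\beta$, so the last determinant is $1$.

Suppose that some $m_\alpha^-$ is odd. Replacing $\alpha$ by $2\alpha$ if necessary, we may assume that $m_{2\alpha}^-$ is even. Take $y$ generic on the wall of $\alpha$, with $e^\alpha(y)=-1$ if $\alpha/2$ is a root. Then $n(y)$ is odd, and so are all the $n(wy)$.

The sums in (5.1) for the two signs are therefore opposite. By (5.2), both are equal to the same positive multiple of $b\,\overline{\varphi_\mu(y)}$. But $\varphi_\mu(y)\ne0$ by (3.1), a contradiction. $\square$

### 5.2 Reduction to rank one.

Let $\alpha$ be a simple root with $m_\alpha^->0$. Write $\lambda=\lambda'+s_0\alpha$, with $\lambda'\perp\alpha$. Let $L$ be the centralizer of $\ker\alpha\subset\mathfrak t$, which is connected. Let $\mathfrak u$ be the sum of the $\mathfrak g^\beta$ for the positive roots not proportional to $\alpha$.

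Let $\mathcal L$ be cohomological induction from $\mathfrak l+\mathfrak u$, normalized so that characters give the usual derived functor modules. On modules of finite length in the good range, $\mathcal L$ is exact and preserves irreducibility and unitarity. Moreover $(\mathcal LZ)^\vee$ is naturally induced from $Z^\vee$ by the opposite parabolic subalgebra ([KV], Theorem 0.50 and Chapter VI).

Call a linear form on $Z$ *invariant* if it is $\mathfrak l\cap\mathfrak h$-invariant and defines an $L\cap K\cap H$-invariant form on $Z\otimes\Lambda^{\rm top}(\mathfrak u\cap\mathfrak p)$. The group $L\cap K\cap H$ is generated by its identity component and $\exp\mathfrak t\cap H$. So a character of $L\cap K$ with differential in $\Lambda$ is trivial on it.

Sun [S] attaches to each invariant form, linearly and functorially, an $(\mathfrak h,K\cap H)$-invariant form on $\mathcal LZ$. He shows that this construction is compatible with the bottom layer map, and is surjective for compact groups. Suppose that $\mathcal LZ=\pi_\lambda$, and that the given form is nonzero on the lowest $L\cap K$-type. The induced form is then nonzero on the $K$-type $\delta$, because the two spaces of invariant forms on these types are lines.

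Let $\eta,\eta'$ be invariant forms on $Z,Z^\vee$. For $r$ in the Hecke algebra of $(\mathfrak l,L\cap K)$, we have $r\eta'\in Z$, and we put $\Theta_Z(r)=\eta(r\eta')$. The induced forms define in the same way an $H$-invariant distribution $\Theta_{\mathcal LZ}$ on $X$.

This distribution depends only on $\Theta_Z$, and linearly. Indeed, the construction is additive in direct sums. If $\Theta_Z=0$, then $\eta$ vanishes on the submodule generated by $\eta'$, so $\Theta_{\mathcal LZ}=0$ by functoriality.

A nonzero element of $\mathfrak p\cap\mathfrak q\cap(\mathfrak g^\alpha+\mathfrak g^{-\alpha})$ defines a $\sigma\theta$-stable parabolic subgroup $P=MAN$, whose $\sigma$-split component $A$ has dimension one. Let $Z_s$ be induced from a character of $L\cap P$ which is fixed and unitary on $L\cap M$. We choose the affine parameter $s$ so that $\mathcal LZ_s$ has infinitesimal character $\lambda'+s\alpha+\rho_{\mathfrak m}$. The parameters $\pm s_0$ are in the good range, and so are those between them.

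**5.3 Proposition.** *Let $Z_s$ and $Z_s^\vee$ carry meromorphic families of invariant forms. Suppose that $\Theta_{Z_s}$ is holomorphic at $s_0$, with value $\sum_i\Theta_{Z_i}$, where the $Z_i$ are constituents of $Z_{s_0}$. Then $\sum_i\Theta_{\mathcal LZ_i}(f)=0$.*

*Proof:* Each $K$-isotypic space of $\mathcal LZ_s$ is the only nonzero cohomology of a finite dimensional complex depending polynomially on $s$. So $\Theta_{\mathcal LZ_s}$ is meromorphic near $s_0$, as a form on the Hecke algebra of $(\mathfrak g,K)$.

Each Laurent coefficient of $\Theta_{Z_s}$ is of the form $\Theta_Z$, where $Z$ is the family reduced modulo a power of $s-s_0$. Our constructions commute with this reduction. Hence $\Theta_{\mathcal LZ_s}$ is holomorphic at $s_0$, with value $\sum_i\Theta_{\mathcal LZ_i}$.

We use two known results.

- By the change of polarization theorem ([M], Theorem 2.2.3), $\mathcal LZ_s\simeq\mathrm{Ind}_P^G(\varpi\otimes e^s)$ for generic $s$ near $s_0$. Here $\varpi$ is cohomologically induced, in the good range, from a fixed unitary character of $L\cap M$. So $\varpi$ is unitary.
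- By [CaD], the $H$-fixed distribution vectors of $\mathrm{Ind}_P^G(\varpi\otimes e^s)$ are spanned, for generic $s$, by finitely many families meromorphic on $\mathbb C$. The same holds for the contragredient.

Pairing these families gives meromorphic families of distributions $\Theta_s^{ij}$ on $X$. For imaginary $s$, the induced representation is unitary. So $\Theta_s^{ij}(f)=0$ for almost all imaginary $s$, and hence identically.

For generic $s$ near $s_0$, the form $\Theta_{\mathcal LZ_s}$ is a linear combination of the $\Theta^{ij}_s$. By Cramer's rule, the coefficients can be taken meromorphic. This combination is a meromorphic family of distributions vanishing on $f$.

Its Laurent coefficients are $Z(\mathfrak g)$-finite, so their $K$-finite components are analytic. They are therefore determined by their values on the Hecke algebra. Thus the family is regular at $s_0$, with value $\sum_i\Theta_{\mathcal LZ_i}$. $\square$

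### 5.3 The classification.

**5.4 Theorem.** *Let $\pi_\lambda$ be a relative discrete series of $X$.*

1. *It has an almost strong relative pseudocoefficient if and only if $X$ is even and $\lambda-\rho$ is dominant.*
2. *It has a strong relative pseudocoefficient if and only if moreover (S) holds.*

*In both cases one can choose it $K$-finite and supported in $X_R$, for any $R>0$.*

*Proof:* Existence is Theorem 3.4.

*Necessity in 1.* By Propositions 5.1 and 5.2, it remains to exclude a simple root $\alpha\in\Sigma_0$ with $m_\alpha=1$. For such a root, $\mathfrak g^{\pm\alpha}$ generate an ideal $\mathfrak{sl}(2,\mathbb R)$ of $\mathfrak l$. Put $j=\langle\mu,\alpha\rangle/\langle\alpha,\alpha\rangle\in\mathbb N$, so that $s_0=j+\frac12$.

Let $Z_s$ be the spherical principal series of $PSL(2,\mathbb R)$, tensored with the character $\mu-j\alpha$ of $L$. It has a basis $(v_n)_{n\in\mathbb Z}$, where $v_n$ has weight $\mu+(n-j)\alpha$. We normalize it so that a generator of $\mathfrak{sl}(2,\mathbb R)\cap\mathfrak h$ acts by
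$$v_n\mapsto(s+\tfrac12+n)v_{n+1}+(s+\tfrac12-n)v_{n-1}.$$

Define $\eta_s(v_n)=a_n$, supported on $n\equiv j+1$ modulo $2$, by
$$a_{j+1}=1,\qquad (n+s+\tfrac12)\,a_{n+1}=(n-s-\tfrac12)\,a_{n-1}.$$
This form is invariant, because $v_n\otimes\Lambda^{\rm top}(\mathfrak u\cap\mathfrak p)$ has weight $\delta+(n-j-1)\alpha$, which lies in $\Lambda$ for these $n$. Define $\eta'_s$ on $Z_s^\vee$ in the same way, with $-s$ in place of $s$.

The recursion shows that both forms are holomorphic at $s_0$. For $n\equiv j+1$, all the coefficients of $\eta_{s_0}$ are nonzero, while those of $\eta'_{s_0}$ are nonzero exactly when $|n|\ge j+1$.

The vectors $v_n$ with $\pm n\ge j+1$ span submodules $Z^\pm$ of $Z_{s_0}$. Hence $\Theta_{Z_{s_0}}=\Theta_{Z^+}+\Theta_{Z^-}$. By induction in stages, $\mathcal LZ^+=\pi_\lambda$ and $\mathcal LZ^-=\pi_{s_\alpha\lambda}$.

The latter is a relative discrete series with lowest $K$-type $\delta-(2j+2)\alpha$. It is not isomorphic to $\pi_\lambda$, so $f$ kills it. By Lemma 2.2 and (2.1), $\Theta_{\mathcal LZ^+}(f)$ is a nonzero multiple of $f(o)$. Proposition 5.3 gives $f(o)=0$, a contradiction.

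*Necessity in 2.* Let $f$ be strong, so that $X$ is even and $\mu$ is dominant. Suppose that (S) fails. The root spaces orthogonal to $\mu$ are generated by the simple ones, so some simple root $\alpha\perp\mu$ has $m_\alpha^->0$.

Let $L_1$ be the normal subgroup of $L$ generated by $\mathfrak g^{\pm\alpha}$. Then $X_1=L_1/L_1\cap H$ is even and of rank one, and the results above apply to it. Its half sum of roots is $s_0\alpha$. The space $\mathfrak p\cap\mathfrak q\cap\mathfrak l_1$ has dimension at least two. So $X_1$ has polar coordinates $ka_to$ with $t\ge0$, and $L_1\cap H$ has a single open orbit on $L_1/L_1\cap P$. We normalize $t$ so that the volume density grows like $e^{2s_0t}$.

Let $I_s$ be the spherical principal series induced from $L_1\cap P$, parametrized so that $I_{s_0}$ contains the constants. The open orbit defines a meromorphic family $\eta_s$ of invariant forms on $I_s$, and a meromorphic family $\eta'_s$ of fixed distribution vectors [B]. The latter is holomorphic near $s_0$, and $\eta'_{s_0}=1$. By uniqueness of the open orbit, both are invariant under $L\cap H$.

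Let $\mathcal P_s:I_s\to C^\infty(X_1)$ be the intertwining map defined by $\eta_s$. For $\mathrm{Re}\,s>0$, a $K\cap L_1$-finite eigenfunction $F$ of parameter $s$ has a boundary value
$$\beta_sF(g)=\lim_{t\to+\infty}e^{(s_0-s)t}F(ga_to).$$
The radial equation has a regular singularity at infinity, with exponents $\pm s-s_0$. Hence $\beta_s$ is holomorphic on holomorphic families, and $\beta_sF=0$ implies $F\in L^2(X_1)$.

For generic $s$, the spherical vector generates $I_s$, so $\beta_s\mathcal P_s$ is a scalar. This scalar is not identically zero, since square integrable eigenfunctions have real eigenvalues. Divide $\eta_s$ by it. Then $\Theta_{I_s}$, viewed as the map $r\mapsto\mathcal P_s(r\eta_s')$, has boundary value $r\mapsto r\eta'_s$.

Let $Z$ run over the relative discrete series of $X_1$ with parameter $\pm s_0\alpha$, and let $Z^+$ be the one with the plus sign. Let $f_Z$ be the functions given by Theorem 3.4 on $X_1$. All the $\Theta_{I_s}$ vanish on the $f_Z$, since this holds for imaginary $s$.

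If $\Theta_{I_s}$ had a pole at $s_0$, its leading coefficient would have boundary value zero. By Lemma 2.2, this coefficient would be a combination of the $\Theta_Z$. Testing on the $f_Z$ shows that it is zero. So there is no pole.

At $s_0$, the boundary value of $\Theta_{I_s}$ is that of the constant distribution $1$. Hence
$$\Theta_{I_{s_0}}=1+\sum_Zb_Z\Theta_Z .$$
Test this identity on $f_{Z^+}$. Since $\int f_{Z^+}\ne0$ by Proposition 5.1, we get $b_{Z^+}\neq0$.

Now let $L$ act on $I_s$ through the adjoint group of $L_1$, and take $Z_s=I_s\otimes\mathbb C_\mu$. The forms are invariant in the sense of 5.2, because $\mu$ and the weight of $\Lambda^{\rm top}(\mathfrak u\cap\mathfrak p)$ lie in $\Lambda$. We have $\mathcal L(Z^+\otimes\mathbb C_\mu)=\pi_\lambda$.

The other terms induce to $A_{\mathfrak l+\mathfrak u}(\mu)$ and, if $\alpha\in\Sigma_0$, to $\pi_{s_\alpha\lambda}$. These are irreducible and unitary, and their lowest $K$-types do not occur in $\pi_\lambda$. So $f$ kills them. As before, Proposition 5.3 and Lemma 2.2 give $f(o)=0$, a contradiction. $\square$
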